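\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title{On Densest Sphere Packings Between Two Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How densely can equal spheres be packed between two parallel plates?
Moln\'ar answered this question in 1978 for plates at most $1+\sqrt{1/2}$ diameters apart, the width of two square layers.
We answer it for all widths up to and slightly beyond $1+\sqrt{2/3}$, the width of two hexagonal layers.
The optimal packings are those proposed by physicists: first the rhombic bilayers, then the prism packings, in which one sphere out of three touches neither plate.
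The proof relies on local inequalities in a Delaunay triangulation and can be checked by hand.
\end{abstract}

\section{Introduction}

A {\bf packing between two plates} is a set of spheres of diameter $1$, with disjoint interiors, which lie between two parallel planes.
We write $1+H$ for the distance between the plates, so that the centers are points of $\mathbb{R}^2\times[0,H]$ at mutual distance at least $1$.
The {\bf area per sphere} of a packing is the inverse of its number of spheres per unit area of the plates\footnote{That is, the limit inferior of $4R^2/N(R)$, where $N(R)$ counts the centers above $[-R,R]^2$.}.
We denote by $\cA(H)$ the infimum of this quantity over all packings.
The maximal {\bf density}, i.e., the largest fraction of the slab that the spheres can fill, is then $\pi/(6(1+H)\cA(H))$.

This is the standard model of a confined colloid under high pressure.
When the gap widens, experiments show an alternation of square and hexagonal layers \cite{PSP83}.
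In 1984, Pansu, Pieranski and Pieranski proposed intermediate structures which should maximize the density \cite{PPP84}.
The sequence now accepted by physicists begins with
\begin{center}
one hexagonal layer $\to$ buckled layer $\to$ two square layers\\
$\to$ rhombic bilayer $\to$ two hexagonal layers.
\end{center}
For wider gaps, Neser et al.\ observed packings made of parallel prisms which lean alternately on each plate \cite{NBLP97}.
These structures have been extensively studied by simulation and numerical optimization \cite{SL97,FD06,OMR12}.

Much less has been proved.
The case $H=0$ is that of disks in the plane \cite{FT43}.
The limit $H\to\infty$ is the Kepler conjecture, proved by Hales \cite{Hal05}, but its bound $\pi/\sqrt{18}$ ignores the space lost along the plates.
In between, Moln\'ar \cite{Mol78} proved that
\[
\cA(H)=\tfrac12\sqrt{3-4H^2}\qquad\textrm{for }0\leq H\leq\sqrt{1/2}.
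\]
The optimum is the buckled layer, whose rows of spheres touch the two plates alternately.
It becomes a pair of square layers for $H=\sqrt{1/2}$.
We know of no larger $H$ for which $\cA(H)$ had been determined (see also the account in \cite{BHM17}).
For the planar analogue, disks in a strip, we refer to \cite{Fur91}.

Why does the problem change at $\sqrt{1/2}$?
Project the centers on a plate.
The buckled layer then yields a tiling by copies of a single triangle, with sides $\rho$, $\rho$ and $1$, where
\[
\rho:=\sqrt{1-H^2}
\]
is the least possible distance between projected centers.
For $H>\sqrt{1/2}$ this triangle is obtuse, and if two copies are glued along their long side, the spheres at their apexes overlap.
The locally best arrangement can thus no longer be repeated.

The {\bf rhombic bilayer} gets around this as follows.
The spheres on the lower plate form a lattice of unit rhombi, and each sphere on the upper plate rests on three of them.
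The angle of the rhombi decreases from $\pi/2$ to $\pi/3$ when $H$ increases from $\sqrt{1/2}$ to
\[
H_0:=\sqrt{2/3}.
\]
Our first result completes the proof that the above sequence is optimal:

\begin{theorem}
\label{th:rhombic}
For $\sqrt{1/2}\leq H\leq H_0$, the rhombic bilayer is a densest packing:
\[
\cA(H)=\cA_R:=\frac{\sqrt{3-4H^2}}{4(1-H^2)}.
\]
In any periodic packing which achieves this value, every sphere touches a plate, and the projected centers are the vertices of a tiling by trapezoids with sides $\rho$, $\rho$, $\rho$ and $H^2/\rho$.
\end{theorem}

\begin{corollary}
Between plates at distance $1+\sqrt{2/3}$, the maximal density is that of two hexagonal layers, namely $\tfrac{2\pi}{3}(\sqrt3-\sqrt2)\approx 0.6657$.
\end{corollary}

Beyond $H_0$, nothing more can be gained with spheres that touch the plates, since each plate is already full.
The {\bf prism packing} is obtained by cutting the two hexagonal layers into prisms of three rows of spheres, lifting every other prism and pushing the prisms together (Section~\ref{sec:packings}).
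The middle row of each prism then touches neither plate.

\begin{theorem}
\label{th:prism}
There is $\eta_0>0$ such that, for $H=H_0+\eta$ with $0<\eta\leq\eta_0$, the prism packing is a densest packing:
\[
\cA(H)=\cA_P:=\frac{\sqrt3+2\sqrt{3-4\eta^2}}{12}.
\]
\end{theorem}

Both bounds hold for arbitrary packings, with no assumption of periodicity or layering.
The value in Theorem~\ref{th:prism} is exact, but $\eta_0$ comes from a compactness argument and we do not estimate it.

Both proofs start from a Delaunay triangulation of the projected centers.
Projecting a packing and bounding the areas of Delaunay triangles was used for strings of spheres in \cite{BKM91,BHM17}.
In particular, \cite{BHM17} compensates obtuse triangles by their neighbors.
Here, we sort the centers into low and high ones, group the triangles accordingly into cells, and shorten their edges by means of the classical Neuberg--Pedoe inequality.
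A sharp bound for each cell then yields Theorem~\ref{th:rhombic}.
For Theorem~\ref{th:prism}, area must also be exchanged between cells.
We do so with terms proportional to the angles, a device known from two-size disk packings \cite{Ken04,BF22}.
As in \cite{BF22,FP25}, the cells close to the optimal ones are treated separately from the others, by first order estimates.

Section~\ref{sec:cells} defines the cells and constructs the two packings.
Section~\ref{sec:rhombic} proves Theorem~\ref{th:rhombic}.
For $H$ slightly above $H_0$, Section~\ref{sec:away} shows that area is wasted wherever the packing does not look like two hexagonal layers, and Section~\ref{sec:near} deals with the rest of the packing, which proves Theorem~\ref{th:prism}.
An elementary inequality is postponed to Appendix~\ref{sec:appendix}.

\section{Cells}
\label{sec:cells}

\subsection{Definitions and properties}

It suffices to prove the lower bounds on $\cA(H)$ for periodic packings.
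Indeed, the centers of any packing which lie above $[-R,R]^2$ can be repeated with period $2R+1$ in both directions.
By periodically adding spheres as long as possible, we may also assume that every open disk of radius $1$ contains a projected center.

We thus consider $N$ spheres above a flat torus of area $S$, and we want to bound $S/N$ from below.
We take the periods large enough for all the local figures below to embed in the torus.
Since $H<1$, distinct centers have distinct projections.
We fix a periodic {\bf Delaunay triangulation} of these projections, i.e., one in which the open circumdisks of the triangles contain no vertex.
It has $2N$ triangles, all of circumradius at most $1$, and the two angles opposite to any edge have sum at most $\pi$.

Lengths, angles and areas always refer to projections, except that $|AB|$ denotes the distance {\em in space} between two centers $A$ and $B$.
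The area of a region $U$ is denoted by $|U|$ and the height of a center $A$ by $z_A$.

A center is {\bf low} if its height is at most $H/2$, and {\bf high} otherwise.
An edge is a {\bf cross edge} if it joins a low and a high center, and a {\bf level edge} otherwise.
The {\bf rise} of a level edge $AB$ is $s:=|z_A-z_B|\leq H/2$.
Every edge has length at least $\rho$, and a level edge has length at least $\sqrt{1-s^2}$.

There are two kinds of triangles.
A {\bf core} has three level edges.
An {\bf ear} has one level edge, its {\bf base}, and two cross edges, its {\bf legs}.

\begin{definition}
A {\bf quad} is a pair of ears with a common base.
A {\bf cluster} is a core together with the ears (at most three) whose base is one of its sides.
Quads and clusters are called {\bf cells}.
\end{definition}

Every triangle belongs to exactly one cell (Fig.~\ref{fig:cells}).

\begin{figure}[htbp]
\centering
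\begin{tikzpicture}[scale=2.1,
lo/.style={circle,fill,inner sep=1.7pt},
hi/.style={circle,draw,fill=white,inner sep=1.7pt}]
\draw (-.474,-.3)--(-.316,.312)--(.316,.312)--(.474,-.3)--cycle;
\draw[dashed] (-.474,-.3)--(.316,.312);
\node[lo,label=below:$A$] at (-.474,-.3){};
\node[lo,label=above:$B$] at (.316,.312){};
\node[hi,label=above:$C$] at (-.316,.312){};
\node[hi,label=below:$D$] at (.474,-.3){};
\begin{scope}[xshift=1.55cm]
\draw (30:.577)--(90:.577)--(150:.577)--(210:.577)--(270:.577)--(330:.577)--cycle;
\draw[dashed] (90:.577)--(210:.577)--(330:.577)--cycle;
\foreach \t in {90,210,330}{\node[lo] at (\t:.577){};}
\foreach \t in {30,150,270}{\node[hi] at (\t:.577){};}
\end{scope}
\begin{scope}[xshift=3.2cm,yshift=.08cm]
\fill[black!20] (90:.35)--(210:.35)--(330:.35)--cycle;
\foreach \t in {30,150,270}{
\draw[shift={(\t:.35)}] (30:.35)--(90:.35)--(150:.35)--(210:.35)--(270:.35)--(330:.35)--cycle;}
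\foreach \t in {90,210,330}{\node[lo] at (\t:.35){};}
\node[hi] at (0,0){};
\end{scope}
\end{tikzpicture}
\caption{
Low centers are black, high ones are white and level edges are dashed.
Left: the optimal quad.
Center: a cluster with three ears.
Right: three hexagons around a vertex, with the seat of this vertex shaded (Section~\ref{sec:near}).
}
\label{fig:cells}
\end{figure}

\begin{definition}
The {\bf reduced length} $\bar e$ of an edge of length $e$ is $\sqrt{1-s^2}$ for a level edge of rise $s$, and $\min(e,2/\sqrt3)$ for a cross edge.
The {\bf weight} of a triangle $T$ with sides $e_i$ and opposite angles $\theta_i$ is
\[
w(T):=\tfrac14\sum_{i=1}^3\bar e_i^{\,2}\cot\theta_i.
\]
\end{definition}

\begin{lemma}
\label{lem:weight}
Let $U$ be a union of triangles such that $\bar e=e$ for every edge on its boundary, for example the whole torus.
Then $|U|\geq\sum_{T\subset U}w(T)$.
\end{lemma}

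\begin{proof}
Any triangle has area $\frac14\sum e_i^2\cot\theta_i$.
The difference between the two sides is thus the sum, over the interior edges of $U$, of $\frac14(e^2-\bar e^2)(\cot\theta+\cot\theta')$, where $\theta$ and $\theta'$ are the angles opposite to the edge.
Each term is non-negative because $\bar e\leq e$ and $\theta+\theta'\leq\pi$.
\end{proof}

For $H\leq H_0$, all the reduced lengths are in $[1/\sqrt3,2/\sqrt3]$, and those of level edges are in the interior of this interval.
The reduced lengths of $T$ are therefore the sides of a non-degenerate triangle, the {\bf reduced triangle} $\bar T$.
The next lemma is the Neuberg--Pedoe inequality \cite{Ped42}, whose proof we recall.

\begin{lemma}
\label{lem:pedoe}
One has $w(T)\geq|\bar T|$, with equality only if the sides of $T$ and $\bar T$ are proportional.
\end{lemma}

\begin{proof}
Heron's formula reads $16|T|^2+2\sum e_i^4=(\sum e_i^2)^2$.
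The Cauchy--Schwarz inequality then gives
\[
16|T||\bar T|\leq\sum e_i^2\sum\bar e_i^{\,2}-2\sum e_i^2\bar e_i^{\,2},
\]
with the stated equality case.
Since $e_2^2+e_3^2-e_1^2=4|T|\cot\theta_1$, the right-hand side is $16|T|w(T)$.
\end{proof}

\subsection{Formulas}

A triangle $T$ with base $p$ and legs $a$ and $b$ satisfies
\begin{equation}
\label{eq:area}
4|T|^2=p^2a^2-k^2,\qquad k:=\tfrac12(p^2+a^2-b^2),
\end{equation}
where $k$ is the scalar product of the sides $p$ and $a$.
In particular, if its sides are $\sqrt{1-(z_i-z_j)^2}$ for three numbers $z_1,z_2,z_3$, then
\begin{equation}
\label{eq:tight}
4|T|^2=\tfrac34-Q(z_1,z_2,z_3),\qquad Q(z_1,z_2,z_3):=\tfrac12\sum_{i<j}(z_i-z_j)^2.
\end{equation}

\begin{remark}
For $H\leq\sqrt{1/2}$, we could reduce every edge as a level edge.
Since $Q\leq H^2$, the two lemmas would then give $S\geq N\sqrt{3/4-H^2}$, which is Moln\'ar's bound.
\end{remark}

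\subsection{The two packings}
\label{sec:packings}

\paragraph{Rhombic bilayer.}
For $\sqrt{1/2}\leq H\leq H_0$, define $\beta\in[\pi/6,\pi/4]$ by $\cos\beta=1/(2\rho)$.
The lattice $\Lambda$ generated by $(\cos\beta,\pm\sin\beta)$ has minimal distance $1$.
These two generators form with the origin a non-obtuse triangle, hence a Delaunay triangle of $\Lambda$, with circumcenter $(\rho,0)$.
This last point is thus at distance $\rho$ from $\Lambda$.
Placing $\Lambda$ at height $0$ and $\Lambda+(\rho,0)$ at height $H$ therefore yields a packing.
Its area per sphere is $\frac12\sin2\beta=\cA_R$.

\paragraph{Prism packing.}
Let $h:=\sqrt3/2$ and $h':=\sqrt{3/4-\eta^2}$.
Two hexagonal layers have centers
\[
(i+\tfrac j2,\ jh,\ 0)\quad\textrm{and}\quad(i+\tfrac{j+1}2,\ (j+\tfrac13)h,\ H_0),\qquad i,j\in\mathbb{Z}.
\]
They form rows parallel to the first axis, which are alternately low and high when sorted by their second coordinate.
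Group consecutive rows three by three into prisms, numbered so that the outer rows of the even prisms are low.
Translate the prism number $l$ by $(0,-l(h-h'),0)$, and lift it by $\eta$ if $l$ is odd.

Consider two spheres of different prisms which were tangent.
If they are in the same layer, they remain tangent because $\frac14+h'^2+\eta^2=1$.
Otherwise, their height difference increases by $\eta$ while their horizontal distance changes by $O(\eta^2)$.
Spheres which were not tangent had centers at least $\sqrt2$ apart.
For small $\eta$ we thus get a packing with $H=H_0+\eta$.
Its area per sphere is $(h+2h')/6=\cA_P$.

\section{Up to two hexagonal layers}
\label{sec:rhombic}

In this section, $\sqrt{1/2}\leq H\leq H_0$.
We set
\[
\tau:=\sqrt{3-4H^2}\in[1/\sqrt3,1]
\quad\textrm{and}\quad
c:=\frac1{2\rho^2}-1\in[0,1/2].
\]
Then $\tau^2=4\rho^2-1=\frac{1-c}{1+c}$, whence
\begin{equation}
\label{eq:AR}
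2\cA_R=\frac{2\tau}{1+\tau^2}=\sqrt{1-c^2}=\frac\tau2+\sqrt{\frac{\tau^2}4+c(1-c)}.
\end{equation}
We shall show that the reduced triangles of any cell have average area at least $\cA_R/2$.

\subsection{Ears}

The triangle with sides $(\rho,\rho,1)$ has area $\tau/4$.
We compare an ear $T$ with it through its {\bf surplus}
\[
\alpha:=4|\bar T|^2-\tau^2/4.
\]
An ear is {\bf narrow} if both legs of $\bar T$ are shorter than $2/\sqrt3$ and both base angles of $\bar T$ are acute.
In this case, $T$ and $\bar T$ have the same legs.
The other ears are {\bf wide}.

\begin{lemma}
\label{lem:wide}
A wide ear whose base has rise $s$ satisfies
\[
\alpha>s(H-s)\quad\textrm{and}\quad\alpha+s^2\geq c(1-c).
\]
Equality requires that $H=H_0$ and that $\bar T$ has sides $(\rho,H^2/\rho,1)$.
\end{lemma}

\begin{proof}
Let $a\leq b$ be the legs of $\bar T$ and $p=\sqrt{1-s^2}$ its base.
In \eqref{eq:area}, either $b=2/\sqrt3$ or $k\leq0$.
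In the latter case, raising $b$ to $2/\sqrt3$ decreases $p^2a^2-k^2$.
Lowering then $a$ to $\rho$ also decreases this expression, whose derivative in $a^2$ is $(p^2+b^2-a^2)/2>0$.
With $\nu:=\rho^2-\frac13$, this gives
\[
\alpha\geq\tfrac14-\rho^2s^2-\tfrac14(\nu-s^2)^2.
\]
Both $\nu$ and $s^2$ are in $[0,\frac16]$, and $\rho^2s^2\leq\rho^2H^2/4\leq\frac1{16}$.
Hence
\[
\alpha\geq\tfrac14-\tfrac1{16}-\tfrac1{144}>\tfrac16\geq s(H-s).
\]
We also get $\alpha\geq\frac14-\frac14\nu^2-\frac34s^2$, whereas
\[
c(1-c)=\frac14-\left(\frac{3\nu}{2\rho^2}\right)^2\leq\frac14-9\nu^2.
\]
The second inequality follows.
Equality forces $\nu=s=0$, $a=\rho$ and $b=2/\sqrt3$, which is $H^2/\rho$ for $H=H_0$.
\end{proof}

For an ear with base $AB$ and apex $C$, let $\xi$ denote the largest height difference between two of its vertices, and let
\[
\omega:=\tfrac12\big|\,|AC|^2-|BC|^2\big|.
\]

\begin{lemma}
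\label{lem:narrow}
A narrow ear whose base has rise $s$ satisfies, for any $x\in[0,\omega]$ and $y\in[0,H-\xi]$,
\[
\alpha\geq s(H-s)+y(2H-s-y)+x(1-2sH-x).
\]
If $s=0$, then $\omega<\frac12$ and its legs $a\leq b$ satisfy
\[
b^2=a^2+2\omega\quad\textrm{and}\quad\alpha=a^2-\rho^2+\omega(1-\omega).
\]
\end{lemma}

\begin{proof}
Let $r:=z_B-z_A=\pm s$ and $\zeta:=z_C-z_A$.
The sides of $\bar T$ are given by $p^2=1-r^2$, $a^2=|AC|^2-\zeta^2$ and $b^2=|BC|^2-(\zeta-r)^2$.
In \eqref{eq:area}, we thus have
\begin{equation}
\label{eq:k}
k=\tfrac12+\tfrac12(|AC|^2-|BC|^2)-r\zeta.
\end{equation}
Name the vertices so that $|AC|\leq|BC|$.
Since the angle at $A$ is acute, $0<k=\frac12-\omega-r\zeta\leq\frac12-x-r\zeta$.
Therefore
\begin{eqnarray*}
4|\bar T|^2&\geq&(1-r^2)(1-\zeta^2)-(\tfrac12-x-r\zeta)^2\\
&=&\tfrac34-Q(z_A,z_B,z_C)+x(1-2r\zeta-x).
\end{eqnarray*}
The three height differences are $s$, $\xi-s$ and $\xi$, with $s\leq\xi\leq H-y$.
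Hence
\[
Q=\xi^2-s\xi+s^2\leq(H-y)^2-s(H-y)+s^2=H^2-s(H-s)-y(2H-s-y).
\]
Since $r\zeta\leq sH$, the inequality follows.
The claims for $s=0$ are \eqref{eq:area} with $p=1$ and $k=\frac12-\omega>0$.
\end{proof}

By these two lemmas, every ear satisfies
\begin{equation}
\label{eq:ear}
\alpha\geq s(H-s)\geq s^2,
\end{equation}
and $\alpha=0$ only if $\bar T$ has sides $(\rho,\rho,1)$.

\subsection{Quads}

An ear alone can be too small.
However, if both ears of a quad are almost isosceles, then the two diagonals of the quad are almost orthogonal, and they cannot be short.

\begin{proposition}
\label{prop:quad}
The two ears of a quad satisfy $|\bar T|+|\bar T'|\geq\cA_R$.
Equality requires that their reduced sides are $(\rho,\rho,1)$ and $(\rho,H^2/\rho,1)$.
\end{proposition}

\begin{proof}
Let $T=ABC$ and $T'=ABD$, let $s$ be the rise of $AB$ and $t:=|z_C-z_D|$.
Primes refer to $T'$.
Since the surpluses are non-negative and the square root is concave,
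\begin{equation}
\label{eq:concave}
2|\bar T|+2|\bar T'|\geq\frac\tau2+\sqrt{\frac{\tau^2}4+\alpha+\alpha'},
\end{equation}
with equality only if $\alpha\alpha'=0$.
By \eqref{eq:AR}, the inequality holds as soon as $\alpha+\alpha'\geq c(1-c)$.
If one ear is wide, this and the equality case follow from Lemma~\ref{lem:wide} and \eqref{eq:ear}.
We now assume that both ears are narrow and set
\[
\Omega:=s+t+\omega+\omega'.
\]

\paragraph{Case $\Omega<c$.}
Glue $\bar T$ and $\bar T'$ on either side of their base $p=\sqrt{1-s^2}$, and let $q$ be the distance between their apexes.
The actual quad is recovered by lengthening the base while keeping the four legs.
In each ear, the cosine of the angle at $A$ is $\frac1{2a}(p+\frac{a^2-b^2}p)$.
It increases with $p$, because $p^2>a^2-b^2$ (the angle at $B$ is acute).
The sum of the two angles at $A$, initially less than $\pi$, thus decreases, and the apexes get closer.
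Since $|CD|\geq1$, this shows that $q^2\geq1-t^2$.

The two diagonals of the glued figure have lengths $p$ and $q$ and scalar product $\pm(k-k')$.
By \eqref{eq:k}, $|k-k'|\leq\omega+\omega'+st$.
Hence
\begin{eqnarray*}
(2|\bar T|+2|\bar T'|)^2&=&p^2q^2-(k-k')^2\\
&\geq&1-s^2-t^2-(\omega+\omega')^2-2st(\omega+\omega')\\
&\geq&1-\Omega^2\ >\ 1-c^2.
\end{eqnarray*}
By \eqref{eq:AR}, the inequality holds strictly.

\paragraph{Case $\Omega\geq c$.}
If $s>c$, then $\alpha+\alpha'\geq2s(H-s)\geq s(1-s)>c(1-c)$, because $s\leq H/2\leq2H-1$ and $s<\frac12$.
Assume $s\leq c$.
We can then choose $x\in[0,\omega]$, $x'\in[0,\omega']$ and $y=\min(t,c-s)$ such that
\[
s+y+x+x'=c.
\]
One of the two ears has $\xi\leq H-t$.
We apply Lemma~\ref{lem:narrow} with $y$ to this ear, and with $0$ in place of $y$ to the other one.
Adding up and expanding $c(1-c)$ gives
\begin{eqnarray*}
\alpha+\alpha'-c(1-c)&\geq&s(2H-1-s)+y(2H-1+s)\\
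&&+\ 2\big(s(1-H)+y\big)(x+x')+2xx'.
\end{eqnarray*}
All these terms are non-negative, which proves the inequality.

Suppose that equality holds.
Then one surplus, say $\alpha$, is zero, so that $s=\omega=0$ and $\alpha'=c(1-c)$.
If $c=0$, then $\alpha'=0$ and $H^2/\rho=\rho$, as wanted.
If $c>0$, then $y=0$ forces $t=0$, hence $c\leq\omega'<\frac12$.
The last part of Lemma~\ref{lem:narrow} then gives $\omega'=c$, $a'=\rho$ and $b'=\sqrt{\rho^2+2c}=H^2/\rho$.
\end{proof}

\subsection{Clusters}

\begin{proposition}
\label{prop:cluster}
The reduced triangles of a cluster have average area at least $\cA_R/2$.
Equality requires that $H=H_0$ and that the cluster has three ears, all with reduced sides $(\rho,\rho,1)$.
\end{proposition}

\begin{proof}
Let $s_1,s_2,s_3$ be the rises of the sides of the core $T$.
By \eqref{eq:tight},
\[
|\bar T|-\frac{\cA_R}2
=\frac{\sqrt3}4\sqrt{1-\tfrac23\textstyle\sum s_i^2}-\frac{\cA_R}2
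\geq\sum_{i=1}^3\left(\frac{\sqrt3}{12}-\frac{\cA_R}6-\frac{s_i^2}{2\sqrt3}\right).
\]
Each of the three terms is positive, since $\cA_R\leq\frac12$ and $s_i^2\leq\frac16$.
If side $i$ carries an ear $T_i$, then \eqref{eq:ear} gives
\[
|\bar T_i|\geq\tfrac12\sqrt{\tau^2/4+s_i^2}\geq\tfrac14\tau+\tfrac13s_i^2.
\]
Adding $|\bar T_i|-\cA_R/2$ to the $i$-th term thus yields at least
\[
\frac{\sqrt3+3\tau-8\cA_R}{12}+\left(\frac13-\frac1{2\sqrt3}\right)s_i^2.
\]
The coefficient of $s_i^2$ is positive, and by \eqref{eq:AR},
\[
\sqrt3+3\tau-8\cA_R=\frac{(\sqrt3\tau-1)^2(\tau+\sqrt3)}{1+\tau^2}\geq0.
\]
Equality forces three ears, $\tau=1/\sqrt3$ and zero surpluses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rhombic}]
Lemmas~\ref{lem:weight} and \ref{lem:pedoe} and the two propositions give
\[
S\geq\sum_Tw(T)\geq\sum_T|\bar T|\geq N\cA_R,
\]
and the rhombic bilayer achieves this bound.

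Consider a cell whose triangles have average weight exactly $\cA_R/2$.
Each of its ears is similar to its reduced triangle and has a leg of reduced length $\rho<2/\sqrt3$.
This leg was not shortened, so the ear is congruent to its reduced triangle.
The cell is thus the trapezoid of the statement or, only for $H=H_0$, a regular hexagon of side $\rho$, which splits into two such trapezoids.
Each of its vertices lies on an edge of length $\rho$, hence has height $0$ or $H$.
If $S=N\cA_R$, this applies to every cell.
\end{proof}

\section{Away from regular hexagons}
\label{sec:away}

From now on, $H=H_0+\eta$, where $\eta>0$ is small.
All the constants, including those in $O(\cdot)$, are independent of $\eta$ and of the packing.
Let $\cA_0:=\sqrt3/4$ be the value of $\cA_R$ at $H_0$.
The {\bf depth} of a center $V$ is
\[
u_V:=\min(z_V,H-z_V).
\]

\begin{definition}
A {\bf hexagon} is a six-sided region formed either by a cluster with three ears or by two quads with a common side.
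Its {\bf deviation} is the least $d$ such that its vertices have depth at most $d$ and project, in cyclic order, within distance $d$ of the vertices of some regular hexagon of side $1/\sqrt3$.
It is {\bf good} if $d\leq\sqrt\eta$.
\end{definition}

The vertices of a hexagon are alternately low and high.
Distinct hexagons of small deviation do not overlap, since a quad in such a hexagon is paired with its neighbor along its only long side.

Consider a hexagon of small deviation $d$.
Write $1/\sqrt3+x_i$ for its six sides, $1+y_i$ for its six short diagonals and $u_i$ for the depths of its vertices.
Since the centers are at least $1$ apart,
\begin{equation}
\label{eq:xy}
x_i\geq\sqrt2(u_i+u_{i+1})-O(d^2+\eta)
\quad\textrm{and}\quad
y_i\geq-O(d^2).
\end{equation}

\begin{lemma}
\label{lem:linear}
There are $\varepsilon>0$ and $c_1>0$ such that every hexagon of deviation $d\in[\sqrt\eta,\varepsilon]$ has area at least $2\cA_0+c_1d$.
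\end{lemma}

\begin{proof}
Let $2\cA_0+X$ be its area.
As functions of the six projected vertices, $X$, $\sum x_i$ and $\sum y_i$ are invariant under the symmetries of the regular hexagon.
Their gradients at the regular hexagon are therefore multiples of the infinitesimal dilation.
Comparing them on dilations gives
\[
\sum x_i=2X+O(d^2)\quad\textrm{and}\quad\sum y_i=2\sqrt3X+O(d^2).
\]
With \eqref{eq:xy} and $\eta\leq d^2$, we get $\sum(|x_i|+|y_i|+u_i)\leq CX+O(d^2)$ for some constant $C>0$.
Conversely, the sides and three short diagonals triangulate the hexagon, so they determine it smoothly up to isometry.
Hence $d=O(\sum(|x_i|+|y_i|+u_i))$.
Thus $d\leq C'X+O(d^2)$ for some $C'>0$, and the claim follows for $\varepsilon$ small enough.
\end{proof}

We fix such an $\varepsilon$, small enough for the hexagons of deviation at most $\varepsilon$ not to overlap and to have sides shorter than $2/\sqrt3$.
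Let $n$ be the number of good hexagons, $G$ their union and $m$ the number of Delaunay triangles outside $G$, so that
\[
2N=4n+m.
\]

\begin{proposition}
\label{prop:away}
There is $c_2>0$ such that, for $\eta$ small enough,
\[
S-|G|\geq\left(\tfrac12\cA_0+c_2\sqrt\eta\right)m.
\]
\end{proposition}

\begin{proof}
Call {\em excess} of a cell the sum of $w(T)-\cA_0/2$ over its triangles.
Consider all the figures which have the combinatorial type of a cell and satisfy the following closed conditions, for some $H\in[H_0,H_0+\frac1{100}]$:
\begin{itemize}
\item the centers are at least $1$ apart;
\item those labeled low have height in $[0,H/2]$, those labeled high in $[H/2,H]$;
\item the triangles have circumradius at most $1$, and adjacent ones lie on opposite sides of their common edge.
\end{itemize}
Up to horizontal translation, they form a compact set.
The sides are bounded from below and the circumradii from above, so the triangles do not degenerate and the excess is continuous on this set.

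Section~\ref{sec:rhombic} used no other property of a cell.
For $H=H_0$, the excess is thus non-negative, and it vanishes only on the regular hexagon of side $1/\sqrt3$ (a cluster) and on its half (a quad), with all the depths zero.
Call {\em close} the cells which are within $\varepsilon'$ of one of these two figures, where $\varepsilon'>0$ is fixed and small compared with $\varepsilon$.
By compactness, as $\eta\to0$, every cell has excess at least $-o(1)$, and every cell which is not close has excess at least some constant $c_3>0$.

Let $U$ be the union of the cells which lie in no hexagon of deviation at most $\varepsilon$.
A close cluster is such a hexagon.
A close quad has one side of length about $2/\sqrt3$.
If the cell across this side is close, it must be a quad with the same long side, and the two quads form such a hexagon.
Every close cell of $U$ is thus adjacent, along its long side, to a cell of $U$ which is not close.
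Since a cell has at most six sides, at least one seventh of the cells of $U$ are not close.

Lemma~\ref{lem:weight} applies to $U$ and a cell has at most four triangles.
The triangles of $U$ thus have average area at least $\cA_0/2+c_3/28-o(1)$.
The other triangles outside $G$ form hexagons to which Lemma~\ref{lem:linear} applies, so their average area is at least $\cA_0/2+c_1\sqrt\eta/4$.
\end{proof}

\section{Near regular hexagons}
\label{sec:near}

This section proves the following bound, whose error term is negligible compared with the gain in Proposition~\ref{prop:away}.

\begin{proposition}
\label{prop:near}
For $\eta$ small enough, $|G|\geq2n\cA_P-O(\eta m)$.
\end{proposition}

In the prism packing, each layer is made of unit equilateral triangles, either horizontal or tilted.
Tilting saves the area
\[
\kappa:=\frac{\sqrt3}4-\frac12\sqrt{\frac34-\eta^2}=\frac{\eta^2}{2\sqrt3}+O(\eta^4),
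\]
and $\cA_P=\cA_0-\frac23\kappa$.
We therefore cut $G$ into triangles in each layer, and show that they cannot save more than $\frac23\kappa$ on average.

\subsection{Seats}

A good hexagon has two {\bf inscribed triangles}, formed by its low and by its high vertices.
It also has six {\bf corners}, each formed by a vertex (the tip) and the two adjacent ones (the base).
Each inscribed triangle tiles the hexagon together with the three corners based on its sides.

A vertex is {\bf inner} if all its Delaunay triangles are in $G$.
It is then surrounded by exactly three good hexagons, so there are at most $2n$ inner vertices.
The three corners whose tip is an inner vertex $V$ form a triangle, called the {\bf seat} of $V$ (Fig.~\ref{fig:cells}, right).
Its vertices are the {\bf neighbors} of $V$.

A corner is {\bf loose} if its tip is not inner, and an inscribed triangle is loose if a loose corner is based on it.
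Let $\cT$ be the family of all the seats and all the inscribed triangles which are not loose.
At most $3m$ vertices are not inner, so there are $O(m)$ loose corners and triangles.

\begin{lemma}
\label{lem:seats}
One has $2|G|-4n\cA_0\geq\sum_{T\in\cT}(|T|-\cA_0)-O(\eta m)$.
\end{lemma}

\begin{proof}
The left-hand side is the sum of $|T|-\cA_0$ over all the inscribed triangles and of $|T|-\cA_0/3$ over all the corners.
The pieces which are not loose give the sum over $\cT$.
With the notation of \eqref{eq:xy} and up to $O(\eta)$, an inscribed triangle contributes $y_i/(2\sqrt3)$ for each of its sides.
A corner contributes $-y_i/(2\sqrt3)$ for its base and $x_j/2$ for each of its two other sides.
In the total for a loose inscribed triangle and its loose corners, every $x_j$ and $y_i$ thus has a non-negative coefficient.
By \eqref{eq:xy}, this total is at least $-O(\eta)$.
\end{proof}

An inner vertex is {\bf regular} if all the vertices of its three hexagons are inner.
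Only $O(m)$ vertices are not regular.
A regular vertex is a vertex of exactly six triangles of $\cT$, namely three inscribed triangles and the seats of its three neighbors, and their angles at this vertex sum to $2\pi$.

\subsection{Amplitudes}

The {\bf slack} of a triangle $T=V_1V_2V_3$ of $\cT$ is
\[
\sigma(T):=\sum_{i<j}(|V_iV_j|^2-1).
\]
Each of its terms is non-negative and $O(\sqrt\eta)$.
We write $\sigma_V$ for the slack of the seat of $V$.
The {\bf amplitude} of a regular vertex $V$ is
\[
a_V:=\max(0,u_V-\sigma_V)/\eta.
\]
The other vertices have amplitude $0$.
The next lemma says that a sphere can get far from its plate only if its neighbors stay close to theirs.

\begin{lemma}
\label{lem:amplitude}
If $a_V>0$ and $V$ has neighbors $V_1,V_2,V_3$, then
\[
a_V+\tfrac8{25}(a_{V_1}+a_{V_2}+a_{V_3})\leq1.
\]
In particular, all the amplitudes are in $[0,1]$.
\end{lemma}

\begin{proof}
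Let $M=\sum\lambda_iV_i$ be the point of the spatial triangle $V_1V_2V_3$ which has the same projection as $V$.
Its barycentric coordinates satisfy $\lambda_i=\frac13+O(\sqrt\eta)\geq\frac8{25}$.
We have
\[
1\leq\sum_i\lambda_i|VV_i|^2=|VM|^2+\sum_{i<j}\lambda_i\lambda_j|V_iV_j|^2\leq|VM|^2+\tfrac13+\tfrac14\sigma_V.
\]
Hence $|VM|\geq H_0-\sigma_V$.
Since $|VM|=H-u_V-\sum\lambda_iu_{V_i}$, this reads
\[
u_V-\sigma_V+\sum\lambda_iu_{V_i}\leq\eta.
\]
We conclude with $u_V-\sigma_V=\eta a_V$ and $u_{V_i}\geq\eta a_{V_i}$.
\end{proof}

\subsection{Using the angles}

Tilting a triangle changes its angles, which must still sum to $2\pi$ around each regular vertex.
To take this into account, let $\pi/3+\gamma$ be the apex angle of the triangle with base $1$ and legs $\sqrt{1-\eta^2}$.
Then
\[
\gamma=\frac{\eta^2}{\sqrt3}+O(\eta^4)
\quad\textrm{and}\quad
\mu:=\frac\kappa{9\gamma}=\frac1{18}+O(\eta^2).
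\]
For $a=(a_1,a_2,a_3)\in[0,1]^3$ and a triangle $T$ with angles $\theta_1,\theta_2,\theta_3$, define
\[
\Phi_a(T):=|T|-\cA_0+\mu\sum_ia_i\left(\theta_i-\frac\pi3\right).
\]
For $T\in\cT$, we always take for $a$ the amplitudes of its vertices.
Only regular vertices have a non-zero amplitude, so the angle terms cancel out:
\begin{equation}
\label{eq:cancel}
\sum_{T\in\cT}\Phi_a(T)=\sum_{T\in\cT}(|T|-\cA_0).
\end{equation}
Let $T_a$ be the triangle whose side $ij$ has length $\sqrt{1-\eta^2(a_i-a_j)^2}$.
It is the projection of a unit equilateral triangle with depths $\eta a_i$.

\begin{lemma}
\label{lem:tighten}
One has $\sum_{T\in\cT}\Phi_a(T)\geq\sum_{T\in\cT}\Phi_a(T_a)-O(\eta m)$.
\end{lemma}

\begin{proof}
Fix $a$ and view $\Phi_a$ as a function of the three squared sides.
At the unit equilateral triangle, its derivative with respect to the squared side opposite to vertex $1$ is
\[
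\frac1{4\sqrt3}+\frac\mu{\sqrt3}\left(a_1-\frac{a_2+a_3}2\right)\geq\frac{1/4-\mu}{\sqrt3}>0.11.
\]
On a fixed neighborhood of this triangle, the three derivatives are thus bounded and larger than $0.1$.
The squared side $ij$ of $T=V_1V_2V_3$ exceeds that of $T_a$ by
\[
(|V_iV_j|^2-1)+\eta^2(a_i-a_j)^2-(u_{V_i}-u_{V_j})^2.
\]
Since the depths are at most $\sqrt\eta$, the mean value theorem gives
\[
\Phi_a(T)\geq\Phi_a(T_a)+0.1\,\sigma(T)-O(\sqrt\eta)\sum_i|u_{V_i}-\eta a_i|.
\]
We sum this over $\cT$, where each vertex appears a bounded number of times.
A regular vertex $V$ has $|u_V-\eta a_V|\leq\sigma_V$, so its error terms are absorbed by the term $0.1\,\sigma_V$ of its own seat.
Each of the $O(m)$ other vertices costs $O(\eta)$.
\end{proof}

We now estimate $\Phi_a(T_a)$.
For $x,y\in[0,1]$, set
\[
\chi(x,y):=\left(1-\frac{x+y}9\right)(x-y)^2+\frac29xy(x+y)\geq0,
\]
and define
\[
P(a):=\sum_{i<j}\chi(a_i,a_j),\qquad D(a):=\sum_ia_i(1-a_i).
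\]

\begin{lemma}
\label{lem:expand}
For $a\in[0,1]^3$, one has $\Phi_a(T_a)\geq-\frac12\kappa P(a)-O(\eta^4)D(a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight}, $|T_a|=\frac12\sqrt{3/4-\eta^2Q(a)}$.
The law of cosines gives
\[
\theta_1-\frac\pi3=\frac{\eta^2}{2\sqrt3}\left((a_1-a_2)^2+(a_1-a_3)^2-2(a_2-a_3)^2\right)+O(\eta^4).
\]
Hence $\sum a_i(\theta_i-\pi/3)=\eta^2K(a)/\sqrt3+O(\eta^4)$, where
\[
K(a):=\sum_ia_i^3-\frac32\sum_{i\neq j}a_i^2a_j+6a_1a_2a_3.
\]
The two differences
\[
|T_a|-\cA_0+\kappa Q(a)
\quad\textrm{and}\quad
\sum_ia_i(\theta_i-\pi/3)-\gamma K(a)
\]
are smooth functions of $(\eta^2,a)$ with no term of order $0$ or $1$ in $\eta^2$.
Their gradients in $a$ are therefore $O(\eta^4)$.
Moreover, both are exactly zero on $\{0,1\}^3$ by the definitions of $\kappa$ and $\gamma$.
Indeed, $(Q,K)$ is $(0,0)$, $(1,1)$, $(1,-1)$ or $(0,0)$ when $a$ has respectively zero, one, two or three entries equal to $1$.
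The distance from $a$ to $\{0,1\}^3$ is at most $2D(a)$, so both differences are $O(\eta^4)D(a)$.
Since $\mu\gamma=\kappa/9$, we get
\[
\Phi_a(T_a)=-\kappa\left(Q(a)-\tfrac19K(a)\right)+O(\eta^4)D(a).
\]
Finally, $Q-\frac19K=\frac12P-\frac23a_1a_2a_3\leq\frac12P$.
\end{proof}

\subsection{Summing up}

The last ingredient is an inequality between a vertex and its three neighbors.
It does not involve $\eta$, and it is an equality at every vertex of the prism packing.
It is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}
\label{lem:star}
Let $g(x):=\max(0,4x-3)$.
Let $a_0\in[0,1]$ and $a\in[0,1]^3$ be such that $a_0=0$ or $a_0+\frac8{25}(a_1+a_2+a_3)\leq1$.
Then
\[
P(a)+\frac1{18}D(a)\leq\frac43+\frac49\sum_{i=1}^3\big(g(a_i)-g(a_0)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Let $\Delta:=\sum_Va_V(1-a_V)$.
By Lemma~\ref{lem:amplitude}, Lemma~\ref{lem:star} applies to each inner vertex and its seat.
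A vertex of non-zero amplitude is inner and is a vertex of exactly three seats.
The terms in $g$ thus cancel in the sum, which gives
\[
\sum_{\textrm{seats}}P(a)\leq\frac83n-\frac16\Delta.
\]
Each side of an inscribed triangle of $\cT$ is the base of a corner which is not loose, hence a side of a seat, and distinct sides yield distinct corners.
Since $\chi\geq0$, the sum of $P$ over $\cT$ is at most twice its sum over the seats.
Lemma~\ref{lem:expand} then gives, for small $\eta$,
\[
\sum_{T\in\cT}\Phi_a(T_a)\geq-\frac83\kappa n+\left(\frac\kappa6-O(\eta^4)\right)\Delta\geq-\frac83\kappa n.
\]
With Lemma~\ref{lem:seats}, Equation~\eqref{eq:cancel} and Lemma~\ref{lem:tighten}, we obtain
\[
2|G|\geq4n\left(\cA_0-\tfrac23\kappa\right)-O(\eta m)=4n\cA_P-O(\eta m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prism}]
We add Propositions~\ref{prop:away} and \ref{prop:near}.
Since $\cA_0\geq\cA_P$ and $N=2n+m/2$,
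\[
S\geq N\cA_P+\big(c_2\sqrt\eta-O(\eta)\big)m.
\]
The last term is non-negative as soon as $\eta$ is at most some $\eta_0>0$, which does not depend on the packing.
Hence $\cA(H)\geq\cA_P$, and the prism packing achieves this bound.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:star}}
\label{sec:appendix}

Assume first that $a_0\leq\frac34$, so that $g(a_0)=0$.
We show that, on the whole cube $[0,1]^3$,
\[
F(a):=P(a)+\frac1{18}D(a)-\frac49\sum_ig(a_i)\leq\frac43.
\]
The second derivative of $\chi(x,y)$ in $x$ is $2+\frac23(y-x)\geq\frac43$, that of $D/18$ in each variable is $-\frac19$, and $g$ is affine on $[0,\frac34]$ and on $[\frac34,1]$.
On both intervals, $F$ is thus convex in each variable separately.
Its maximum is therefore attained on $\{0,\frac34,1\}^3$.
We compute $\chi(0,0)=0$ and
\[
\chi(\tfrac34,0)=\tfrac{297}{576},\quad
\chi(1,0)=\tfrac{512}{576},\quad
\chi(\tfrac34,\tfrac34)=\tfrac{108}{576},\quad
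\chi(1,\tfrac34)=\tfrac{197}{576},\quad
\chi(1,1)=\tfrac{256}{576}.
\]
Table~\ref{tab:values} lists the resulting values of $F$, up to permutation.
None exceeds $\frac{768}{576}=\frac43$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccccc|}
\hline
$a$ & $(0,0,0)$ & $(\frac34,0,0)$ & $(\frac34,\frac34,0)$ & $(\frac34,\frac34,\frac34)$ & $(1,0,0)$\\
$576F(a)$ & $0$ & $600$ & $714$ & $342$ & $768$\\
\hline
$a$ & $(1,\frac34,0)$ & $(1,\frac34,\frac34)$ & $(1,1,0)$ & $(1,1,\frac34)$ & $(1,1,1)$\\
$576F(a)$ & $756$ & $258$ & $768$ & $144$ & $0$\\
\hline
\end{tabular}
\caption{The values of $F$ on $\{0,\frac34,1\}^3$. The two maxima are the two kinds of tilted seats of the prism packing.}
\label{tab:values}
\end{table}

Assume now that $a_0>\frac34$.
The right-hand side in the lemma is at least
\[
\tfrac43-\tfrac43(4a_0-3)=\tfrac{16}3(1-a_0).
\]
The sum $\Sigma:=a_1+a_2+a_3$ satisfies $\Sigma\leq\frac{25}8(1-a_0)\leq\frac{25}{32}$.
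Since $\chi(x,y)\leq x^2+y^2$, the left-hand side is at most
\[
\Sigma\left(2\Sigma+\tfrac1{18}\right)\leq\tfrac{25}8\left(\tfrac{25}{16}+\tfrac1{18}\right)(1-a_0)\leq5.1\,(1-a_0).
\]
As $5.1<\frac{16}3$, the lemma is proved.\qed

\begin{thebibliography}{NBLP97}

\bibitem[BF22]{BF22}
N.~B\'edaride and Th.~Fernique.
Density of binary disc packings: the nine compact packings.
{\em Discrete Comput. Geom.}, 67, 2022. arXiv:2002.07168.

\bibitem[BHM17]{BHM17}
K.~B\"or\"oczky, A.~Heppes and E.~Makai, Jr.
Densest packings of translates of strings and layers of balls.
arXiv:1706.05282, 2017.

\bibitem[BKM91]{BKM91}
A.~Bezdek, W.~Kuperberg and E.~Makai, Jr.
Maximum density space packing with parallel strings of spheres.
{\em Discrete Comput. Geom.}, 6:277--283, 1991.

\bibitem[FD06]{FD06}
A.~Fortini and M.~Dijkstra.
Phase behaviour of hard spheres confined between parallel hard plates: manipulation of colloidal crystal structures by confinement.
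{\em J. Phys.: Condens. Matter}, 18:L371, 2006.

\bibitem[FP25]{FP25}
Th.~Fernique and D.~Pchelina.
On dense tetrahedra in binary sphere packings.
arXiv:2505.14110, 2025.

\bibitem[FT43]{FT43}
L.~Fejes T\'oth.
\"Uber die dichteste Kugellagerung.
{\em Math. Z.}, 48:676--684, 1943.

\bibitem[F\"ur91]{Fur91}
Z.~F\"uredi.
The densest packing of equal circles into a parallel strip.
{\em Discrete Comput. Geom.}, 6:95--106, 1991.

\bibitem[Hal05]{Hal05}
Th.~Hales.
A proof of the Kepler conjecture.
{\em Ann. of Math.}, 162:1065--1185, 2005.

\bibitem[Ken04]{Ken04}
T.~Kennedy.
A densest compact planar packing with two sizes of discs.
arXiv:math/0412418, 2004.

\bibitem[Mol78]{Mol78}
J.~Moln\'ar.
Packing of congruent spheres in a strip.
{\em Acta Math. Acad. Sci. Hungar.}, 31:173--183, 1978.

\bibitem[NBLP97]{NBLP97}
S.~Neser, C.~Bechinger, P.~Leiderer and T.~Palberg.
Finite-size effects on the closest packing of hard spheres.
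{\em Phys. Rev. Lett.}, 79:2348, 1997.

\bibitem[OMR$^+$12]{OMR12}
E.~C.~O\u{g}uz, M.~Marechal, F.~Ramiro-Manzano et al.
Packing confined hard spheres denser with adaptive prism phases.
{\em Phys. Rev. Lett.}, 109:218301, 2012.

\bibitem[Ped42]{Ped42}
D.~Pedoe.
An inequality for two triangles.
{\em Proc. Cambridge Philos. Soc.}, 38:397--398, 1942.

\bibitem[PPP84]{PPP84}
B.~Pansu, Pi.~Pieranski and Pa.~Pieranski.
Structures of thin layers of hard spheres: high pressure limit.
{\em J. Physique}, 45:331--339, 1984.

\bibitem[PSP83]{PSP83}
Pa.~Pieranski, L.~Strzelecki and B.~Pansu.
Thin colloidal crystals.
{\em Phys. Rev. Lett.}, 50:900, 1983.

\bibitem[SL97]{SL97}
M.~Schmidt and H.~L\"owen.
Phase diagram of hard spheres confined between two parallel plates.
{\em Phys. Rev. E}, 55:7228, 1997.

\end{thebibliography}

\end{document}
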